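\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}
\calclayout

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{classical}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\piet}{\pi_{1}^{\text{\'et}}}
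\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Free actions on simply connected varieties]{Free actions of finite group schemes on simply connected smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, every vector field on a simply connected smooth projective variety has a zero. We show that this fails in every positive characteristic. We prove a Bertini theorem over the projective line and show that the possibly singular torsors given by the Godeaux--Serre construction extend to smooth torsors over compactified Jacobians. Twisting these in families, we prove that, over a perfect field of positive characteristic, every finite group scheme with trigonalizable identity component acts freely on a smooth projective variety which has no nonzero global $1$-forms and whose Nori and $S$-fundamental group schemes are trivial.
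\end{abstract}

\maketitle

\section*{Introduction}
Which groups can act freely on a simply connected smooth projective variety? Over the complex numbers, connected groups and finite groups behave in opposite ways. By a theorem of Matsushima, Lichnerowicz and Carrell--Lieberman (see \cite{Mat69}, \cite{CL73}), a vector field without zeros on a smooth projective variety pairs nontrivially with some global $1$-form. On a simply connected variety every vector field therefore vanishes somewhere, and no group of positive dimension acts freely. Finite groups, on the other hand, always act freely on some such variety, and this is true in any characteristic.

\begin{classical}\cite[Proposition 15]{Ser58}
Over an algebraically closed field, every finite group acts freely on a smooth complete intersection surface in projective space.
\end{classical}

In characteristic $p>0$, finite group schemes lie between these two cases. They are finite, but a free action of $\mu_{p}$ or of $\alpha_{p}$ is the same thing as a nowhere vanishing vector field $v$ with $v^{p}=v$ or $v^{p}=0$. The obvious examples are translations on abelian varieties, and under ordinarity hypotheses there are results pointing in the same direction as the complex theory (\cite{MS87}, \cite{Li91}). Without such hypotheses the difficulty lies with varieties whose first Betti number is zero; see \cite{RS26} for the extreme case of a trivial tangent bundle.

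The Godeaux--Serre construction, which proves the theorem above, was extended to finite group schemes by Raynaud \cite{Ray79}. Bassan \cite{Bas26} has shown that it realizes every finite group scheme $G$ over an infinite perfect field as the Nori fundamental group scheme of a smooth projective variety. In these results the smooth variety is the quotient. The complete intersection on which $G$ acts is singular in general, and in \cite{Bas26} it is regular in codimension $2$. To our knowledge, the following question has remained open, even for $\mu_{p}$ and $\alpha_{p}$.

\begin{question}
Let $k$ be an algebraically closed field of characteristic $p>0$. Can a finite group scheme which is not \'etale act freely on a simply connected smooth projective variety over $k$? Can such a variety carry a vector field without zeros?
\end{question}

We answer both parts affirmatively for every $p$, and simple connectedness may even be understood in the sense of the Nori fundamental group scheme \cite{Nor82} or of the $S$-fundamental group scheme \cite{Lan11}. Call a finite group scheme \emph{trigonalizable} if, over the algebraic closure, it embeds in a group of upper triangular matrices. Commutative and unipotent finite group schemes are trigonalizable, and so are the Frobenius kernels of smooth connected solvable affine groups.

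\begin{thmA}[Theorem \ref{main}]
Let $k$ be a perfect field of characteristic $p>0$ and $G/k$ a finite group scheme with trigonalizable identity component. Then $G$ acts freely on a smooth projective variety $Y/k$ with a point $y\in Y(k)$ such that
\[
\piet(Y_{\overline{k}},y)=\pi_{1}^{N}(Y,y)=\pi_{1}^{S}(Y,y)=1
\quad\text{and}\quad
H^{0}(Y,\Omega^{1}_{Y})=H^{1}(Y,\cO_{Y})=0.
\]
\end{thmA}

Thus a simply connected smooth projective variety without global $1$-forms can carry any number of everywhere independent vector fields, and these can span a non-abelian Lie algebra (Corollary \ref{vector fields}). It also follows that $G$ is the fundamental group scheme of a smooth projective variety whose universal cover is smooth (Corollary \ref{universal cover}). We do not know whether the hypothesis on the identity component can be removed; see Remark \ref{limits}.

Cutting by invariant ample hypersurfaces creates singularities, so the variety $Y$ has to come from elsewhere. Our approach is to accept a singular torsor over a Godeaux--Serre surface $C$, fibered in curves over $\PP^{1}$, and to replace each curve by its compactified Jacobian. The torsor then becomes an isogeny on the smooth fibers. Its total space turns out to be smooth above the nodal fibers as well, and it inherits simple connectedness from $C$. This gives the first of our two ingredients, in which the group scheme is allowed to vary.

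\begin{thmB}[Theorem \ref{commutative}]
Let $k$ be an algebraically closed field of characteristic $p>0$ and $A$ a finite locally free commutative group scheme over $\PP^{1}$ with infinitesimal fibers. There is a smooth projective variety $Y$ with $\piet(Y)=1$ and $H^{0}(Y,\Omega^{1}_{Y})=0$, together with a flat morphism $Y\to\PP^{1}$ and a free action of $A$ on $Y$ over $\PP^{1}$.
\end{thmB}

The idea of passing to the Jacobian of a Godeaux--Serre curve is due to Raynaud, who used it to embed finite commutative group schemes locally in abelian schemes \cite[Th\'eor\`eme 3.1.1]{BBM82}. Jacobians of pencils go back to Igusa \cite{Igu56}, and Sacc\`a \cite{Sac19} used the Abel map to compute fundamental groups of relative compactified Jacobians on complex Enriques surfaces.

To reach non-commutative groups we need such varieties in families. We obtain them by applying the construction of Moret-Bailly (\cite{MB81}, see also \cite{RS22}) to the varieties of Theorem B instead of supersingular abelian varieties.

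\begin{thmC}[Theorem \ref{families}]
Let $k$ be an algebraically closed field of characteristic $p>0$, $B/k$ a smooth projective variety and $E$ a vector bundle on $B$. The Frobenius kernel of $E$ acts freely on a smooth projective $B$-scheme whose closed fibers are simply connected varieties without nonzero global $1$-forms.
\end{thmC}

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{sec1} collects what we need on quotients (\ref{sub11}), on torsors under commutative group schemes (\ref{sub12}) and on compactified Jacobians (\ref{sub13}).
\item In Section \ref{sec2} we prove a Bertini theorem for varieties over $\PP^{1}$ and use it to build Godeaux--Serre surfaces fibered in nodal curves.
\item In Section \ref{sec3} we extend the resulting torsors to compactified Jacobians and prove Theorem B.
\item Section \ref{sec4} contains the proof of Theorem C, the induction leading to Theorem A, and its consequences.
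\end{itemize}

\section*{Notation and conventions}
Unless otherwise stated, $k$ is an algebraically closed field of characteristic $p>0$. A variety is a separated and geometrically integral scheme of finite type over the ground field. We write $T\defeq\PP^{1}_{k}$ and denote the absolute Frobenius by $F$. Torsors, gerbes and cohomology of group schemes are taken in the fppf topology. The Cartier dual of $A$ is $A^{D}$.

For a vector bundle $E$ on a $k$-scheme $S$, we denote by $P(E)$ its bundle of lines and by $\alpha_{E}$ the kernel of the relative Frobenius $E\to F^{\ast}E$. The group scheme $\alpha_{E}$ is Zariski locally a power of $\alpha_{p}$, and a short exact sequence of vector bundles induces a short exact sequence of such group schemes.

\section{Preliminaries}\label{sec1}

\subsection{Quotients by finite group schemes}\label{sub11}

\begin{proposition}\label{quotients}
Let $Y\to S$ be a morphism of projective $k$-schemes and $A$ a finite locally free $S$-group scheme acting on $Y$.
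\begin{enumerate}
\item The quotient $q\colon Y\to Y/A$ exists, $q$ is finite and $Y/A$ is projective. If the fibers of $A$ are infinitesimal, then $q$ is a universal homeomorphism.
\item The locus $U\subseteq Y$ of points with trivial stabilizer is open, and $U\to U/A$ is an $A$-torsor whose formation commutes with base change on $S$.
\item If $S\to B$ is a morphism of $k$-schemes of finite type and $U$ is smooth over $B$, then so is $U/A$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1) and (2), see \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}; an ample line bundle on the quotient is obtained by taking norms. Part (3) is \cite[Proposition 17.7.7]{EGA4}.
\end{proof}

We will check smoothness of torsors by means of the following observation.

\begin{lemma}\label{test}
Let $X$ and $Z$ be smooth varieties, $Y\to X$ a finite flat morphism and $\kappa\colon Z\to X$ any morphism. If $Z\times_{X}Y$ is smooth, then $Y$ is smooth at every closed point lying over $\kappa(Z(k))$.
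\end{lemma}
\begin{proof}
The graph $Z\to Z\times X$ is a regular immersion, hence so is its flat base change $Z\times_{X}Y\to Z\times Y$. A noetherian local ring is regular as soon as its quotient by a regular sequence is regular. So $Z\times Y$ is regular at every closed point $(z,y)$ of $Z\times_{X}Y$, and therefore $Y$ is regular at $y$.
\end{proof}

\subsection{Torsors under commutative group schemes}\label{sub12}

\begin{proposition}\label{raynaud}
Let $S$ be a noetherian scheme, $f\colon X\to S$ a flat projective morphism with geometrically integral fibers and $A$ a finite locally free commutative $S$-group scheme. There is an exact sequence
\[
0\to H^{1}(S,A)\to H^{1}(X,A)\to \Hom_{S}(A^{D},\Pic^{\tau}_{X/S})\to H^{2}(S,A),
\]
functorial in $X$ and in $A$. In particular, $H^{1}(X,A)=\Hom(A^{D},\Pic^{\tau}_{X})$ when $S=\Spec k$.
\end{proposition}
\begin{proof}
We have $f_{\ast}A=A$ because $A$ is affine over $S$, and $R^{1}f_{\ast}A=\underline{\Hom}(A^{D},\Pic_{X/S})$ by \cite[Proposition 6.2.1]{Ray70}. A homomorphism from a finite group scheme factors through the open subgroup $\Pic^{\tau}_{X/S}$. The sequence is now the exact sequence of low degree terms of the Leray spectral sequence.
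\end{proof}

\begin{definition}
Let $A/k$ be a finite commutative group scheme. An $A$-torsor over a projective variety is \emph{primitive} if, for every nontrivial quotient $A\to A'$, the induced $A'$-torsor is nontrivial.
\end{definition}

A torsor which has a primitive pullback is itself primitive.

\begin{lemma}\label{primitive}
Let $A/k$ be a finite commutative group scheme.
\begin{enumerate}
\item The total space of a primitive $A$-torsor over an abelian variety $J$ is isomorphic to an abelian variety. The total space of a primitive $A$-torsor over a $\PP^{1}$-bundle over $J$ is smooth.
\item Suppose that $A$ is infinitesimal. Let $D$ be an integral projective curve with at worst nodes and $\widetilde{D}\to D$ an $A$-torsor with $H^{0}(\widetilde{D},\cO)=k$. Then its pullback to the normalization $D^{\nu}$ is primitive.
\end{enumerate}
\end{lemma}
\begin{proof}
\hfill
\begin{enumerate}
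\item Let $Y\to J$ be the torsor and $n$ the order of $A$. Pullback by $[n]\colon J\to J$ is multiplication by $n$ on $\Pic^{\tau}_{J}=\Pic^{0}_{J}$, so $[n]^{\ast}Y$ is trivial by Proposition \ref{raynaud}. Choose $\sigma\colon J\to Y$ lifting $[n]$. For $u\in J[n]$, write $\sigma(x+u)=\rho(u,x)\sigma(x)$ with $\rho\colon J[n]\times J\to A$. As $A$ is affine, $\rho$ does not depend on $x$. It is then a homomorphism $J[n]\to A$, and $Y$ is induced by $\rho$ from the torsor $[n]$. The torsor induced by $Y$ under the cokernel of $\rho$ is trivial, so $\rho$ is surjective and $Y\cong J/\ker\rho$. If $Z\to J$ is a $\PP^{1}$-bundle, then $\Pic^{\tau}_{Z}=\Pic^{\tau}_{J}$. A primitive torsor over $Z$ is thus the pullback of a primitive torsor over $J$, so it is smooth.

\item Let $A\to A'$ be a quotient and $D'\to D$ the induced torsor. Suppose that its pullback to $D^{\nu}$ is trivial, so that there is a $D$-morphism $D^{\nu}\to D'$. Since $A'$ is infinitesimal, $D'$ has only one $k$-point above each node. The two preimages of a node in $D^{\nu}$ therefore have the same image. Since $D$ is obtained from $D^{\nu}$ by identifying these pairs of points, the morphism factors through a section $D\to D'$. Hence $D'\cong D\times A'$, and $\cO(A')$ injects into $H^{0}(\widetilde{D},\cO)=k$. So $A'$ is trivial. \qedhere
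\end{enumerate}
\end{proof}

\subsection{Compactified Jacobians}\label{sub13}

\begin{definition}
A \emph{Lefschetz fibration} is a flat morphism $C\to T$ from a smooth projective surface, with smooth generic fiber, whose closed fibers are integral curves of arithmetic genus at least $1$, each of them smooth or with a single node as its only singularity.
\end{definition}

Given a Lefschetz fibration $C\to T$, its compactified Jacobian $X\to T$ will always be the one of degree $-1$. It parametrizes torsion-free sheaves $I$ of rank one on the fibers with $\chi(I)=\chi(\cO)-1$. The Abel map $a\colon C\to X$ sends a point $c$ to its ideal sheaf $I_{c}$ in the fiber through $c$.

\begin{proposition}\label{jacobian}
Let $C\to T$ be a Lefschetz fibration and $X\to T$ its compactified Jacobian.
\begin{enumerate}
\item $X\to T$ is flat and projective with geometrically integral fibers, and $a$ is a closed immersion.
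\item The map $a^{\ast}\colon\Pic^{\tau}_{X/T}\to\Pic^{\tau}_{C/T}$ is an isomorphism.
\item $X$ is a smooth variety.
\item For $t\in T(k)$, there is a surjection $\kappa\colon Z\to X_{t}$, where $Z$ is an abelian variety or a $\PP^{1}$-bundle over one, such that $C_{t}^{\nu}\to C_{t}\to X_{t}$ factors through $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
When $C_{t}$ is singular, we write $\nu\colon C_{t}^{\nu}\to C_{t}$ for its normalization and $c_{1},c_{2}$ for the points above its node $c$.
\begin{enumerate}
\item See \cite[(8.1), (8.8)]{AK80} and \cite[(9)]{AIK77}, or the summary in \cite[(2.1)]{EGK02}.

\item \'Etale locally on $T$, a line bundle of degree $1$ identifies $X$ with the compactified Jacobian of degree $0$. The statement then becomes the autoduality theorem \cite[(2.1)]{EGK02}, which holds in any characteristic for flat projective families of integral curves with at worst double points.

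\item Consider the morphism
\[
b\colon C\times_{T}\Pic^{0}_{C/T}\to X,\qquad (x,L)\mapsto I_{x}\otimes L.
\]
It is smooth on each fiber over $T$, because the curves are Gorenstein (\cite{EGK00}, see also \cite[Section 1]{EGK02}). Both sides are flat over $T$, so $b$ is smooth. Its image clearly contains the invertible sheaves. A non-invertible sheaf is of the form $\nu_{\ast}M$ with $M$ invertible, and it equals $I_{c}\otimes L$ for any $L$ with $\nu^{\ast}L\cong M(c_{1}+c_{2})$. So $b$ is surjective. Its source is smooth over $C$, hence over $k$. Thus $X$ is smooth, and it is connected by (1).

\item If $C_{t}$ is smooth, take $Z=X_{t}$. Otherwise, take the presentation scheme of \cite{EGK00}. This is the $\PP^{1}$-bundle over $\Pic^{-1}_{C_{t}^{\nu}}$ of pairs consisting of a line bundle $M$ and a one dimensional quotient of $M(c_{1})\oplus M(c_{2})$, where $M(c_{i})$ now denotes the fiber at $c_{i}$. The map $\kappa$ sends such a pair to the kernel of the induced surjection $\nu_{\ast}M\to k(c)$. It is an isomorphism over the dense open set of invertible sheaves, so it is surjective. For the same reason the Abel map lifts to $Z$ on $C_{t}\setminus\{c\}$, and the lift extends to $C_{t}^{\nu}$ since $Z$ is proper. \qedhere
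\end{enumerate}
\end{proof}

\section{Bertini's theorem over the projective line}\label{sec2}

The aim of this section is to produce Lefschetz fibrations carrying a suitable torsor. We begin with a general position statement, valid in every characteristic.

\begin{proposition}\label{bertini}
Let $Z$ be a projective variety of dimension $n\geq 3$ and $h\colon Z\to T$ a morphism. Let $L$ be the $m$-th power of a very ample line bundle on $Z$. Suppose that
\begin{enumerate}
\item $h$ is smooth on an open set $Z^{\circ}$ with $\dim(Z\setminus Z^{\circ})\leq n-3$;
\item $m\geq 3$.
\end{enumerate}
Then there are $s_{1},\dots,s_{n-2}\in H^{0}(Z,L)$ such that $Z_{i}\defeq V(s_{1},\dots,s_{i})$ has dimension $n-i$ for all $i$, and $C\defeq Z_{n-2}$ is smooth and contained in $Z^{\circ}$. Moreover, we can arrange that $C\to T$ is smooth outside a finite set, that each closed fiber has at most one singular point, which is a node, and that each nonempty connected closed fiber is integral.
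\end{proposition}
\begin{proof}
Let $V\defeq H^{0}(Z,L)$. We choose the sections one at a time, so that $\dim Z_{i}=n-i$, $\dim(Z_{i}\setminus Z^{\circ})\leq n-i-3$, the scheme $Z_{i}\cap Z^{\circ}$ is smooth, and the set $K_{i}\subseteq Z_{i}\cap Z^{\circ}$ where it is not smooth over $T$ is finite. These conditions hold for $Z_{0}=Z$.

Suppose that they hold for some $i\leq n-3$. Put $U\defeq (Z_{i}\cap Z^{\circ})\setminus K_{i}$ and $d\defeq n-i$. A general $s\in V$ does not vanish on $K_{i}$ and satisfies the first three conditions for $i+1$, by the usual Bertini theorem. For $z\in U(k)$, the fiber $U_{h(z)}$ is smooth of dimension $d-1$. Vanishing to order at least $2$ at $z$ along this fiber imposes $d$ independent linear conditions on $s$. The set of pairs $(z,s)$ with this property has dimension $\dim V$, so a general $s$ has it at only finitely many points. This gives the fourth condition.

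At the last step we have $d=3$, and we impose two more conditions on $s$. Since $m\geq 3$, the space $V$ surjects onto the $2$-jets of $L$ at any point, and onto the $1$-jets at any two distinct points. Suppose that $s$ vanishes to order at least $2$ at $z$ on the surface $U_{h(z)}$, with quadratic part $\lambda x^{2}+\mu xy+\lambda' y^{2}$. It defines a node exactly when $\mu^{2}-4\lambda\lambda'\neq 0$. The sections with a singularity at $z$ which is not a node thus have codimension $4$ in $V$, whereas $\dim U=3$. The sections which are singular at two given points of one fiber have codimension $6$, whereas $\dim U\times_{T}U=5$. A general $s$ avoids both situations. We then have $C\subseteq U$, and every closed fiber $C_{t}$ is a reduced curve with at most one singular point, a node.

Finally, suppose that $C_{t}$ is connected and reducible. Then $C_{t}=D_{1}\cup D_{2}$, where the irreducible curves $D_{1},D_{2}$ meet transversally in a single point. The scheme $(Z_{n-3})_{t}$ is a smooth surface near $C_{t}$. Let $\Sigma$ be a resolution of its irreducible component containing $C_{t}$, chosen to be an isomorphism near $C_{t}$. On $\Sigma$, the divisor of $s_{n-2}$ is $D_{1}+D_{2}$. Therefore
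\[
D_{j}^{2}=\deg(L|_{D_{j}})-D_{1}\cdot D_{2}\geq m-1\geq 2
\]
for $j=1,2$. This contradicts the Hodge index inequality $D_{1}^{2}D_{2}^{2}\leq(D_{1}\cdot D_{2})^{2}=1$.
\end{proof}

The torsors constructed below may be non-normal and even non-reduced, so we measure their $1$-forms with the cotangent complex, as in \cite{ABM21}. If $W\hookrightarrow P$ is a regular closed immersion into a smooth $k$-scheme, with conormal bundle $\cN$, then $\mathbb{L}_{W/k}$ is represented by the complex $\cN\to\Omega^{1}_{P}|_{W}$ in degrees $-1$ and $0$. This gives an exact sequence
\begin{equation}\label{cotangent}
H^{0}(W,\cN)\to H^{0}(W,\Omega^{1}_{P}|_{W})\to H^{0}(W,\mathbb{L}_{W/k})\to H^{1}(W,\cN),
\end{equation}
whose third term does not depend on the immersion. Part (3) of the next statement is an analogue of \cite[Lemma 3.2]{Bas26}.

\begin{proposition}\label{surface}
Let $A$ be a nontrivial finite locally free commutative $T$-group scheme with infinitesimal fibers. There exist a Lefschetz fibration $C\to T$ and an $A$-torsor $\widetilde{C}\to C$ such that
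\begin{enumerate}
\item $H^{0}(\widetilde{C}_{t},\cO)=k$ for every $t\in T(k)$;
\item $\piet(C)=1$;
\item $H^{0}(\widetilde{C},\mathbb{L}_{\widetilde{C}/k})=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R\defeq\cO_{A}^{\vee}\oplus\cO_{T}$ be the sum of the group algebra of $A$ and the trivial representation. Let $P\defeq P(R^{\oplus 3})$ and $n\defeq\dim P$, so that $n\geq 9$. In a fiber $R(t)$, the line spanned by $(1,1)$ has trivial stabilizer. Hence the vectors spanning a line with trivial stabilizer form a dense open subset of $R(t)$. A point $[v_{1}:v_{2}:v_{3}]\in P_{t}$ has trivial stabilizer as soon as one $v_{j}$ lies in this subset. So the complement of the free locus has codimension at least $3$ in $P$.

Let $q\colon P\to Z\defeq P/A$ be the quotient and $Z^{\circ}$ the image of the free locus. By Proposition \ref{quotients}, $Z$ is a projective variety and $Z^{\circ}$ is smooth over $T$. Take for $L$ the $m$-th power of a very ample line bundle on $Z$, and put $H\defeq q^{\ast}L$. By Serre duality and Serre vanishing, we can choose $m\geq 3$ so that
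\begin{equation}\label{vanishing}
H^{i}(P,H^{-j})=H^{i}(P,\Omega^{1}_{P}\otimes H^{-j})=0\qquad\text{for all } i<n \text{ and } j\geq 1.
\end{equation}
Let $Z_{i}$ and $C$ be given by Proposition \ref{bertini}, and let $\widetilde{C}\defeq q^{-1}(C)$. As $C\subseteq Z^{\circ}$, this is an $A$-torsor over $C$.

\begin{enumerate}
\item The fiber $\widetilde{C}_{t}$ is cut out by $n-2$ forms in $P_{t}\cong\PP^{n-1}$ and has dimension at most one. It is thus a complete intersection curve, so $H^{0}(\widetilde{C}_{t},\cO)=k$. In particular $C_{t}$ is nonempty and connected, hence integral. It follows that $C$ is connected and flat over $T$. The torsor $\widetilde{C}_{t}\to C_{t}$ is nontrivial, so by Proposition \ref{raynaud} the smooth fibers have positive genus. Therefore $C\to T$ is a Lefschetz fibration.

\item Each $q^{-1}(Z_{i})$ is a local complete intersection of dimension $n-i$, and $q^{-1}(Z_{i+1})$ is an ample effective Cartier divisor on it. For such a divisor on a projective local complete intersection of pure dimension at least $3$, the inclusion induces an isomorphism on \'etale fundamental groups \cite[Expos\'e X, Th\'eor\`eme 3.4 and Expos\'e XII, Corollaire 3.5]{SGA2}. Hence $\piet(\widetilde{C})=\piet(P)=1$. Since $\widetilde{C}\to C$ is a universal homeomorphism, $\piet(C)=1$.

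\item Let $E$ be a vector bundle on $P$. By the Koszul resolution of $\cO_{\widetilde{C}}$, we have $H^{i}(\widetilde{C},E|_{\widetilde{C}})=0$ whenever $H^{i+j}(P,E\otimes H^{-j})=0$ for $0\leq j\leq n-2$. Using \eqref{vanishing} and $H^{0}(P,\Omega^{1}_{P})=0$, we get
\[
H^{0}(\widetilde{C},\Omega^{1}_{P}|_{\widetilde{C}})=H^{1}(\widetilde{C},H^{-1}|_{\widetilde{C}})=0.
\]
The conormal bundle of $\widetilde{C}$ in $P$ is a sum of copies of $H^{-1}|_{\widetilde{C}}$, so \eqref{cotangent} gives the claim. \qedhere
\end{enumerate}
\end{proof}

\section{Fundamental groups of torsors over compactified Jacobians}\label{sec3}

For a pointed smooth projective variety, $\pi_{1}^{N}$ and $\pi_{1}^{S}$ are the Tannakian groups of the categories of essentially finite and of numerically flat vector bundles, respectively. We will work with a condition which implies that both are trivial and which is easy to follow through our constructions.

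\begin{definition}
A smooth projective variety $Y/k$ is \emph{strongly simply connected} if $\piet(Y)=1$ and $H^{0}(Y,\Omega^{1}_{Y})=0$.
\end{definition}

\begin{lemma}\label{ssc}
Let $Y$ be strongly simply connected and $y\in Y(k)$.
\begin{enumerate}
\item We have $\pi_{1}^{N}(Y,y)=\pi_{1}^{S}(Y,y)=1$ and $H^{1}(Y,\cO_{Y})=0$.
\item If $f\colon Y'\to Y$ is smooth and projective with strongly simply connected closed fibers, then $Y'$ is strongly simply connected. In particular, the condition is stable under products.
\end{enumerate}
\end{lemma}
\begin{proof}
\hfill
\begin{enumerate}
\item For $\pi_{1}^{N}$ we argue as in \cite[Proposition 3.4]{Bas26}. All its finite quotients are infinitesimal, so every essentially finite bundle is trivialized by a power of $F$. It is then enough to see that $E$ is trivial whenever $F^{\ast}E$ is. In a trivialization of $F^{\ast}E$, the canonical connection is given by a matrix of global $1$-forms, which must be zero. So $E$ is trivial by Cartier descent \cite[Theorem 5.1]{Kat70}. For a smooth projective variety in characteristic $p$, triviality of $\pi_{1}^{N}$ implies that of $\pi_{1}^{S}$ by \cite{EM11}. Finally, an extension of $\cO_{Y}$ by $\cO_{Y}$ is numerically flat, hence a trivial bundle, hence split.

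\item We have $\piet(Y')=1$ by the homotopy exact sequence \cite[Expos\'e X, Corollaire 1.4]{SGA1}. A section of $\Omega^{1}_{Y'/Y}$ vanishes on all closed fibers, so it is zero. Therefore $H^{0}(Y',\Omega^{1}_{Y'})=H^{0}(Y',f^{\ast}\Omega^{1}_{Y})=H^{0}(Y,\Omega^{1}_{Y})=0$. \qedhere
\end{enumerate}
\end{proof}

In the next three lemmas, $A$, $C$ and $\widetilde{C}$ are as in Proposition \ref{surface}, and $a\colon C\to X$ is the Abel map to the compactified Jacobian.

\begin{lemma}\label{extension}
There is an $A$-torsor $\pi\colon Y\to X$ with $a^{\ast}Y\cong\widetilde{C}$. Its total space $Y$ is a smooth projective variety, and $Y_{t}$ is isomorphic to an abelian variety for every $t\in T(k)$ such that $C_{t}$ is smooth.
\end{lemma}
\begin{proof}
The Abel map induces a morphism between the exact sequences of Proposition \ref{raynaud} for $X/T$ and for $C/T$. By Proposition \ref{jacobian}(2) and the five lemma,
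\[
a^{\ast}\colon H^{1}(X,A)\to H^{1}(C,A)
\]
is an isomorphism. This gives $Y$. Since $\pi$ is a finite universal homeomorphism, $Y$ is projective and connected.

Fix $t\in T(k)$ and let $\kappa\colon Z\to X_{t}$ be as in Proposition \ref{jacobian}(4). The pullback of the $A_{t}$-torsor $Z\times_{X}Y$ to $C_{t}^{\nu}$ is also the pullback of $\widetilde{C}_{t}$. It is primitive by Proposition \ref{surface}(1) and Lemma \ref{primitive}(2). Hence $Z\times_{X}Y$ is primitive. By Lemma \ref{primitive}(1) it is smooth, and it is an abelian variety when $Z=X_{t}$. Now $X$ is smooth by Proposition \ref{jacobian}(3), and $\kappa$ is surjective. Applying Lemma \ref{test} to the composite $Z\to X_{t}\to X$, we find that $Y$ is smooth at every closed point of $Y_{t}$.
\end{proof}

\begin{lemma}\label{etale}
We have $\piet(Y)=1$.
\end{lemma}
\begin{proof}
As $\pi$ is a universal homeomorphism, it is enough to treat $X$. Choose $t\in T(k)$ with $C_{t}$ smooth and consider
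\[
\piet(C_{t})\to\piet(X_{t})\to\piet(X).
\]
The first map is surjective, since $X_{t}$ is the Jacobian of $C_{t}$ \cite[Section 9]{Mil86}. The morphism $X\to T$ is proper and flat with geometrically integral fibers, and $\piet(T)=1$. So the second map is surjective by \cite[Expos\'e X, Corollaire 1.4]{SGA1}. But the composite factors through $\piet(C)=1$.
\end{proof}

\begin{lemma}\label{forms}
We have $H^{0}(Y,\Omega^{1}_{Y})=0$.
\end{lemma}
\begin{proof}
Let $\cN$ be the conormal bundle of the closed immersion of smooth varieties $a\colon C\to X$. By flat base change, $\widetilde{C}\to Y$ is a regular closed immersion with conormal bundle $\pi^{\ast}\cN$. We first show that
\begin{equation}\label{conormal}
H^{0}(\widetilde{C},\pi^{\ast}\cN)=H^{0}(C,\cN\otimes\pi_{\ast}\cO_{\widetilde{C}})=0.
\end{equation}
It suffices to check that the vector bundle $\cN\otimes\pi_{\ast}\cO_{\widetilde{C}}$ has no nonzero section on any smooth fiber $C_{t}$. Since $A_{t}$ is commutative, its regular representation is a successive extension of characters. So $\pi_{\ast}\cO_{\widetilde{C}_{t}}$ is a successive extension of line bundles $\xi$ of degree $0$. On the other hand, $\cN|_{C_{t}}$ is the conormal bundle of $C_{t}$ in its Jacobian, so we have an exact sequence
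\[
0\to\cN|_{C_{t}}\to H^{0}(C_{t},\Omega^{1}_{C_{t}})\otimes\cO_{C_{t}}\to\Omega^{1}_{C_{t}}\to 0,
\]
where the last map is evaluation. If $\xi$ is nontrivial, the middle term tensored with $\xi$ has no nonzero section. If $\xi$ is trivial, the last map is injective on global sections. In both cases $H^{0}(C_{t},\cN\otimes\xi)=0$, which proves \eqref{conormal}.

We now apply \eqref{cotangent} to the immersion $\widetilde{C}\to Y$. By \eqref{conormal} and Proposition \ref{surface}(3), we obtain $H^{0}(\widetilde{C},\Omega^{1}_{Y}|_{\widetilde{C}})=0$. So a form $\omega\in H^{0}(Y,\Omega^{1}_{Y})$ vanishes, as a section of $\Omega^{1}_{Y}$, at every point of $\widetilde{C}$. Let $t$ be such that $C_{t}$ is smooth. Then $Y_{t}$ is an abelian variety, and in the exact sequence
\[
0\to\cO_{Y_{t}}\to\Omega^{1}_{Y}|_{Y_{t}}\to\Omega^{1}_{Y_{t}}\to 0
\]
both outer terms are trivial bundles. A section of the middle term which vanishes at one point is therefore zero. Since $\widetilde{C}$ meets $Y_{t}$, the section $\omega$ vanishes on $Y_{t}$. These fibers are dense in $Y$, so $\omega=0$.
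\end{proof}

\begin{theorem}\label{commutative}
Let $A$ be a finite locally free commutative $T$-group scheme with infinitesimal fibers. There is a strongly simply connected variety $Y$, together with a flat morphism $Y\to T$ and a free action of $A$ on $Y$ over $T$.
\end{theorem}
\begin{proof}
If $A$ is trivial, take $Y=T$. Otherwise take the torsor $Y\to X$ of Lemma \ref{extension}. It is flat over $T$ and $A$ acts freely on it. It is strongly simply connected by Lemmas \ref{etale} and \ref{forms}.
\end{proof}

Taking $A=\mu_{p}\times T$ or $A=\alpha_{p}\times T$ already answers the question of the introduction.

\section{Moret-Bailly families and free actions}\label{sec4}

Moret-Bailly's families are quotients of a fixed variety by a moving infinitesimal subgroup. A free quotient by a nontrivial constant group scheme cannot be strongly simply connected, as it carries a nontrivial torsor. This problem disappears if the group scheme is twisted by a positive line bundle on $T$. From now on we write $M\defeq\cO_{T}(1)$.

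\begin{lemma}\label{positive quotient}
Let $S$ be a strongly simply connected variety with a flat morphism to $T$. Let $W\defeq M^{\oplus r}$, and suppose that $\alpha_{W}$ acts freely on $S$ over $T$. Then $S'\defeq S/\alpha_{W}$ is strongly simply connected.
\end{lemma}
\begin{proof}
By Proposition \ref{quotients}, $S'$ is smooth and projective, and $q\colon S\to S'$ is a universal homeomorphism. So $\piet(S')=1$.

Let $P\defeq S\times^{\alpha_{W}}W$ be the induced $W$-torsor, which is smooth over $S'$. The relative Frobenius of $W$ induces a flat morphism from $P$ to the vector bundle $S'\times_{T}F^{\ast}W$, and $S\subseteq P$ is the preimage of the zero section. Its conormal bundle is thus the pullback of $F^{\ast}W^{\vee}=(M^{-p})^{\oplus r}$. Since $S$ and $P$ are smooth, we have an exact sequence
\[
0\to (M^{-p})^{\oplus r}|_{S}\to\Omega^{1}_{P}|_{S}\to\Omega^{1}_{S}\to 0.
\]
The left term has no nonzero section because $S$ surjects onto $T$, and the right term has none by hypothesis. As $q^{\ast}\Omega^{1}_{S'}$ is a subbundle of the middle term and $q$ is faithfully flat, we get $H^{0}(S',\Omega^{1}_{S'})=0$.
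\end{proof}

\begin{theorem}\label{families}
Let $B$ be a smooth projective variety and $E$ a vector bundle on $B$. There is a smooth projective morphism $\cF\to B$ with strongly simply connected closed fibers, together with a free action of $\alpha_{E}$ on $\cF$ over $B$.
\end{theorem}
\begin{proof}
For $m$ large, $E^{\vee}(m)$ is globally generated, so $E$ is a subbundle of a sum of copies of $\cO_{B}(m)$. We may therefore assume that $E$ is globally generated. Choose an exact sequence of vector bundles
\[
0\to V\to\cO_{B}^{\oplus n}\to E^{\oplus 2}\to 0.
\]
Let $S\to T$ be given by Theorem \ref{commutative} for $A=\alpha_{M^{\oplus n}}$. Over $T\times B$ we have an exact sequence of finite locally free group schemes
\[
0\to\alpha_{M\boxtimes V}\to A\times B\to\alpha_{M\boxtimes E^{\oplus 2}}\to 0,
\]
whose middle term acts freely on $S\times B$. Define
\[
\cF\defeq(S\times B)/\alpha_{M\boxtimes V}.
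\]
By Proposition \ref{quotients}, $\cF$ is projective and smooth over $B$, and its fiber over $b\in B(k)$ is $S/\alpha_{M\otimes V(b)}$. This fiber is strongly simply connected by Lemma \ref{positive quotient}.

The quotient group $\alpha_{M\boxtimes E^{\oplus 2}}$ acts freely on $\cF$ over $T\times B$. The two coordinates of $T$ make $\cO_{T}$ a subbundle of $M^{\oplus 2}$, hence $\cO_{T}\boxtimes E$ a subbundle of $M\boxtimes E^{\oplus 2}$. So $T\times\alpha_{E}$ acts freely on $\cF$ over $T\times B$, and this is a free action of $\alpha_{E}$ over $B$.
\end{proof}

The freedom to choose $E$ very positive lets us deal with arbitrary extensions by $\alpha_{p}$.

\begin{proposition}\label{induction}
Let $1\to N\to G\to\overline{G}\to 1$ be an exact sequence of finite $k$-group schemes with $N\cong\alpha_{p}$. If $\overline{G}$ acts freely on a strongly simply connected variety, then so does $G$.
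\end{proposition}
\begin{proof}
Let $\overline{Y}$ be such a variety for $\overline{G}$, and let $B\defeq\overline{Y}/\overline{G}$, which is smooth and projective. The group $\overline{G}$ acts on $N$ by conjugation, through a character $\overline{G}\to\underline{\mathrm{Aut}}(\alpha_{p})=\mathbb{G}_{m}$. The twist of $N$ by the torsor $\overline{Y}\to B$ is therefore $\alpha_{L}$ for some line bundle $L$ on $B$. The stack $[\overline{Y}/G]\to B$ is a gerbe banded by $\alpha_{L}$.

Choose $m$ such that $L^{-1}(m)$ is globally generated and
\[
H^{1}(B,\cO_{B}(pm))=H^{2}(B,\cO_{B}(m))=0.
\]
Then $L$ is a subbundle of $E\defeq\cO_{B}(m)^{\oplus r}$ for some $r$, which gives a monomorphism $\iota\colon\alpha_{L}\to\alpha_{E}$. The exact sequence $0\to\alpha_{E}\to E\to F^{\ast}E\to 0$ shows that $H^{2}(B,\alpha_{E})=0$. Hence the gerbe obtained from $[\overline{Y}/G]$ by extending its band along $\iota$ is neutral \cite[Chapitre IV, \S 3]{Gir71}. We obtain a $B$-morphism from $[\overline{Y}/G]$ to the classifying stack of $\alpha_{E}$ which induces $\iota$ on automorphism groups. Concretely, this is an $\alpha_{E}$-torsor $Q\to\overline{Y}$ with an action of $G$ which lifts the action on $\overline{Y}$ and commutes with $\alpha_{E}$, and such that $N$ acts on $Q$ through a monomorphism $N\times\overline{Y}\to\alpha_{E}\times_{B}\overline{Y}$.

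Let $\cF\to B$ be given by Theorem \ref{families} for $E$, and consider the contracted product
\[
Y\defeq(Q\times_{B}\cF)/\alpha_{E}.
\]
It is projective, and $G$ acts on it through $Q$. After the faithfully flat base change $Q\to\overline{Y}$, the morphism $Y\to\overline{Y}$ becomes $Q\times_{B}\cF\to Q$. So it is smooth, and its closed fibers are isomorphic to closed fibers of $\cF\to B$. By Lemma \ref{ssc}(2), $Y$ is strongly simply connected.

Let $y\in Y(k)$, with images $\overline{y}\in\overline{Y}(k)$ and $b\in B(k)$. The stabilizer of $y$ in $G$ is contained in that of $\overline{y}$, which is $N$. A $k$-point of $Q$ above $\overline{y}$ identifies $Y_{\overline{y}}$ with $\cF_{b}$, in such a way that $N$ acts through a monomorphism $N\to\alpha_{E(b)}$. Since $\alpha_{E(b)}$ acts freely on $\cF_{b}$, the stabilizer of $y$ is trivial. So $G$ acts freely on $Y$.
\end{proof}

We can now assemble the proof of the main theorem.

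\begin{theorem}\label{main}
Let $k$ be a perfect field of characteristic $p>0$ and $G/k$ a finite group scheme with trigonalizable identity component. Then $G$ acts freely on a smooth projective variety $Y/k$ with a point $y\in Y(k)$ such that
\[
\piet(Y_{\overline{k}},y)=\pi_{1}^{N}(Y,y)=\pi_{1}^{S}(Y,y)=1
\quad\text{and}\quad
H^{0}(Y,\Omega^{1}_{Y})=H^{1}(Y,\cO_{Y})=0.
\]
\end{theorem}
\begin{proof}
A vector bundle on a projective variety is trivial if it becomes trivial over $\overline{k}$. By Lemma \ref{ssc}(1), it is thus enough to find a free action on a variety $Y$ such that $Y(k)\neq\varnothing$ and $Y_{\overline{k}}$ is strongly simply connected. We proceed in three steps.
\begin{enumerate}
\item Suppose that $k$ is algebraically closed and $G$ is infinitesimal. We use induction on the order of $G$. Embed $G$ in the group of invertible upper triangular matrices of some size, and let $U$ be the unipotent radical of the latter. If $G\cap U$ is trivial, then $G$ is commutative and we apply Theorem \ref{commutative} to $G\times T$. Otherwise, filter $U$ by subgroups which are normal in the upper triangular group, with successive quotients $\mathbb{G}_{a}$. The smallest nontrivial intersection of $G$ with a term of this filtration is a normal subgroup of $G$ which embeds in $\mathbb{G}_{a}$. Its Frobenius kernel $N$ is normal in $G$ and isomorphic to $\alpha_{p}$. The group $G/N$ is again trigonalizable, since its irreducible representations have dimension one. We conclude by Proposition \ref{induction}.

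\item Suppose only that $k$ is algebraically closed. Then $G=G^{0}\rtimes\Gamma$ with $\Gamma=G(k)$. Let $Y_{0}$ be given by the first step for $G^{0}$. The group $G$ acts on $Y_{0}^{\Gamma}\defeq\prod_{\gamma\in\Gamma}Y_{0}$ by the formulas
\[
(g\cdot x)_{\gamma}=(\gamma^{-1}g\gamma)\cdot x_{\gamma},\qquad(\delta\cdot x)_{\gamma}=x_{\delta^{-1}\gamma}\qquad(g\in G^{0},\ \delta\in\Gamma),
\]
and $G^{0}$ acts freely. By Serre's theorem, $\Gamma$ acts freely on a smooth complete intersection surface $Y_{1}$. Such a surface is strongly simply connected, by the Lefschetz theorem used in Proposition \ref{surface} and by \cite[Lemma 3.2]{Bas26}. Then $G$ acts freely on $Y\defeq Y_{0}^{\Gamma}\times Y_{1}$, which is strongly simply connected by Lemma \ref{ssc}(2).

\item In general, apply the second step to $G_{\overline{k}}$. The resulting variety, its action and one of its points descend to a finite extension $k'/k$, which is separable. Call this model $Y'$ and let $Y$ be its Weil restriction to $k$. It is smooth and projective, it has a $k$-point, and $G$ acts on it through the canonical map from $G$ to the Weil restriction of $G_{k'}$. Over $\overline{k}$, it is the product of the conjugates of $Y'$, with the diagonal action. So the action is free and $Y_{\overline{k}}$ is strongly simply connected. \qedhere
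\end{enumerate}
\end{proof}

\begin{corollary}\label{vector fields}
Let $k$ be a perfect field of characteristic $p>0$ and $\mathfrak{g}$ a restricted Lie algebra of upper triangular matrices over $k$. There is a smooth projective variety $Y/k$, satisfying the vanishing statements of Theorem \ref{main}, and a homomorphism of restricted Lie algebras $\mathfrak{g}\to H^{0}(Y,\mathcal{T}_{Y})$ which makes $\mathfrak{g}\otimes\cO_{Y}$ a subbundle of the tangent bundle $\mathcal{T}_{Y}$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} to the group scheme $G$ of height at most one with $\Lie(G)=\mathfrak{g}$. At each geometric point, the kernel of the map from $\mathfrak{g}$ to the tangent space is the Lie algebra of the stabilizer, which is zero.
\end{proof}

\begin{corollary}\label{universal cover}
Let $k$, $G$, $Y$ and $y$ be as in Theorem \ref{main}, and let $x$ be the image of $y$ in $X\defeq Y/G$. Then $X$ is a smooth projective variety with $\pi_{1}^{S}(X,x)\cong\pi_{1}^{N}(X,x)\cong G$, and its universal torsor is the smooth variety $Y$.
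\end{corollary}
\begin{proof}
The torsor $Y\to X$ defines a tensor functor from representations of $G$ to essentially finite bundles on $X$. It is fully faithful because $H^{0}(Y,\cO_{Y})=k$. A numerically flat bundle $E$ on $X$ becomes trivial on $Y$, so by descent it is associated with the representation $H^{0}(Y,E|_{Y})$. The functor is therefore an equivalence onto both the essentially finite and the numerically flat bundles.
\end{proof}

\begin{remark}\label{limits}
Our method does not reach group schemes whose identity component is not trigonalizable, such as the Frobenius kernel $G$ of $\mathrm{SL}_{2}$. Suppose that this $G$ acts freely on a smooth projective variety $Y$. Then
\[
f\colon(Y\times\PP^{1})/G\to\PP^{1}/G\cong\PP^{1}
\]
is smooth, since its fibers are the quotients of $Y$ by the stabilizers of points of $\PP^{1}$. Moreover, the $G$-linearized bundle $\cO(1)$ descends to a $p$-th root of $f^{\ast}\cO(1)$. We do not know whether there is a smooth projective morphism to $\PP^{1}$ for which the class of a fiber is divisible by $p$. Extending Theorem \ref{main} to all finite group schemes would require one.
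\end{remark}

\end{document}
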